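\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\bA{\mathbb{A}}\def\bB{\mathbb{B}}\def\bD{\mathbb{D}}\def\bE{\mathbb{E}}
\def\bF{\mathbb{F}}\def\bG{\mathbb{G}}\def\bH{\mathbb{H}}\def\bI{\mathbb{I}}
\def\bJ{\mathbb{J}}\def\bL{\mathbb{L}}\def\bM{\mathbb{M}}\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}\def\bS{\mathbb{S}}\def\bT{\mathbb{T}}\def\bU{\mathbb{U}}
\def\bX{\mathbb{X}}\def\bY{\mathbb{Y}}
\def\bu{\boldsymbol{u}}\def\bv{\boldsymbol{v}}\def\bw{\boldsymbol{w}}
\def\bn{\boldsymbol{n}}\def\bff{\boldsymbol{f}}\def\bphi{\boldsymbol{\phi}}
\def\cH{\mathcal{H}}\def\cT{\mathcal{T}}\def\cU{\mathcal{U}}\def\cE{\mathcal{E}}
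\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}
\title{On flows of thermo-viscoelastic fluids of Giesekus type:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bul\'{\i}\v{c}ek, Los and Wo\'{z}nicki recently constructed global weak solutions, for large data and without stress diffusion, to the equations of an incompressible heat-conducting Giesekus fluid. We give a short proof of their theorem. It uses one approximate system, which is solved by the contraction principle and obeys an exact entropy balance, and one passage to the limit. A Fourier multiplier of norm one replaces the biting limits and the parabolic Lipschitz truncation. The proof is the same in all dimensions, includes the Oldroyd relaxation term, and needs no rate of decay for the derivative of the shear modulus.
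\end{abstract}
\end{frontmatter}

\section{Introduction}

Our aim is to give a simple proof of the existence theorem of \cite{BLW}. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, let $T>0$ and $Q_T:=(0,T)\times\Omega$. The velocity $\bv$, the pressure $\pi$, the temperature $\theta>0$ and the elastic tensor $\bB=\bF\bF^T$, with $\det\bF>0$, are sought as a solution to
\begin{align}
\diver\bv=0,\qquad \rho\,\partial_t\bv+\rho\diver(\bv\otimes\bv)-\diver\bT&=\rho\bff,\label{mom}\\
\partial_t\bB+\bv\cdot\nabla\bB&=\nabla\bv\,\bB+\bB(\nabla\bv)^T-\bH,\label{Beq}\\
\rho\,\partial_te+\rho\diver(e\bv)-\diver(\kappa(\theta)\nabla\theta)&=\bT:\bD\label{eeq}
\end{align}
in $Q_T$. Here $\bD$ is the symmetric part of $\nabla\bv$, and
\begin{equation}\label{const}
\begin{aligned}
\bT&=-\pi\bI+2\nu(\theta)\bD+2\rho g(\theta)\bB,&
\bH&=\tau(\theta)(\bB^2-\bB)+\alpha(\theta)(\bB-\bI),\\
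e&=c_v\theta+(g(\theta)-\theta g'(\theta))\psi,&
\psi&=\tr\bB-d-\ln\det\bB\ge0.
\end{aligned}
\end{equation}
The wall is impermeable and insulated, and the fluid slips along it by Navier's law:
\begin{gather}
\bv\cdot\bn=0,\quad(\bT\bn)_{\rm tan}=-\gamma_*\bv,\quad\nabla\theta\cdot\bn=0\qquad\text{on }(0,T)\times\partial\Omega,\\
\bv(0)=\bv_0,\quad\bF(0)=\bF_0,\quad\theta(0)=\theta_0\qquad\text{in }\Omega.\label{ic}
\end{gather}
The numbers $\rho,c_v>0$ and $\gamma_*\ge0$ are fixed. The functions $\nu,\tau,\kappa,\alpha$ are continuous, $g\in C^2([0,\infty))$, and for some $K\ge1$
\begin{equation}\label{ass}
K^{-1}\le\nu,\tau,\kappa\le K,\qquad0\le\alpha,g\le K,\qquad g''\le0\le g'.
\end{equation}
Concavity gives $0\le sg'(s)\le g(s)\le K$, so the bound on $sg'(s)$ imposed in \cite{BLW} is automatic. The data satisfy
\begin{equation}\label{data}
\begin{gathered}
\bff\in L^2(Q_T),\qquad\bv_0\in L^2_{\bn,\diver},\qquad\theta_0>0,\qquad\theta_0,\ln\theta_0\in L^1(\Omega),\\
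\bF_0\in L^2(\Omega),\qquad\det\bF_0>0,\qquad\ln\det\bF_0\in L^p(\Omega)\ \text{ for some }p>\tfrac{2d}{d+2}.
\end{gathered}
\end{equation}

\begin{thm*}
Under \eqref{ass} and \eqref{data}, the problem \eqref{mom}--\eqref{ic} has a dissipative weak solution on the whole of $(0,T)$.
\end{thm*}

The precise statement is Theorem~\ref{main}. The last condition in \eqref{data} calls for a comment. In \cite{BLW} the data are described informally by finite energy and entropy, and the list in Theorem~3.1 of that paper omits the logarithms. Its proof, however, rests on \cite[Proposition~2.3]{BLW}, whose bounds depend on $\|\ln\theta_0\|_1$ and $\|\ln\det\bB_0\|_2$. What is proved there is therefore the case $p=2$ of \eqref{data}. Integrability beyond $L^1$ is what makes the entropy flux integrable, since $\ln\det\bB$ is transported without smoothing. For $p=1$ we know of no estimate giving a meaning to that flux. Neither proof reaches this case, and we make no claim about it.

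\subsection{Thermodynamical background and the notion of solution}

Dividing $\nu$, $\kappa$ and $\gamma_*$ by $\rho$ and enlarging $K$, we may take $\rho=1$. We regard $e$ and the entropy
\[
\eta(\theta,\psi):=c_v\ln\theta-g'(\theta)\psi
\]
as functions of $\theta>0$ and $\psi\ge0$. They obey the Gibbs relation
\begin{equation}\label{gibbs}
\mathrm de=\theta\,\mathrm d\eta+g(\theta)\,\mathrm d\psi .
\end{equation}
Since $-g'$ is bounded and nondecreasing, $\eta(\cdot,\psi)$ maps $(0,\infty)$ bijectively onto $\R$, and
\begin{equation}\label{inv}
c_v|\ln\theta_1-\ln\theta_2|\le|\eta(\theta_1,\psi_1)-\eta(\theta_2,\psi_2)|+g'(0)|\psi_1-\psi_2|.
\end{equation}
For smooth solutions, \eqref{gibbs} turns \eqref{eeq} into $\partial_t\eta+\diver(\eta\bv-\kappa\nabla\ln\theta)=\sigma$, where
\[
\sigma:=\kappa|\nabla\ln\theta|^2+\frac{2\nu|\bD|^2+g\cH}{\theta},\qquad
\cH:=\bH:(\bI-\bB^{-1})=\tau|\bB-\bI|^2+\alpha|\bB^{\frac12}-\bB^{-\frac12}|^2 .
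\]
As in \cite{BLW}, which follows Feireisl (see \cite{FN}), a weak solution has to satisfy this balance as an inequality, together with an inequality for the total energy $E:=\frac12|\bv|^2+e$.

Let $V$ consist of the solenoidal fields in $W^{1,2}(\Omega)^d$ with zero normal trace, let $L^2_{\bn,\diver}$ be its closure in $L^2$, and let $W:=V\cap L^{2d}(\Omega)^d$. Thus $W=V$ if $d\le3$. The subscript $0$ marks quantities computed from the initial data. We write ``$D_ty=r$, $y(0)=y_0$'' if
\begin{equation}\label{Dt}
\int_{Q_T}\big(y(\partial_t\varphi+\bv\cdot\nabla\varphi)+r\varphi\big)+\int_\Omega y_0\varphi(0)=0
\qquad\text{for all }\varphi\in C^1_c([0,T)\times\overline\Omega).
\end{equation}

\begin{dfn}\label{sol}
A triple $(\bv,\theta,\bF)$ with $\theta>0$ and $\det\bF>0$ a.e.\ is a \emph{dissipative weak solution} if, with $\bB:=\bF\bF^T$,
\begin{gather*}
\bv\in L^\infty(0,T;L^2_{\bn,\diver})\cap L^2(0,T;V),\qquad\partial_t\bv\in L^{\frac43}(0,T;W^*),\qquad\bF\in L^4(Q_T),\\
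|\bF|^2,\ \psi,\ \theta,\ \ln\theta\in L^\infty(0,T;L^1),\qquad\ln\theta\in L^2(0,T;W^{1,2}),\qquad\eta\bv,\ \sigma\in L^1(Q_T),
\end{gather*}
and the following relations hold. For all $\bw\in W$ and a.a.\ $t$,
\begin{equation}\label{wmom}
\frac{d}{dt}\int_\Omega\bv\cdot\bw+\int_\Omega(\nabla\bv\,\bv)\cdot\bw+\int_\Omega\big(2\nu(\theta)\bD+2g(\theta)\bB\big):\nabla\bw+\gamma_*\int_{\partial\Omega}\bv\cdot\bw=\int_\Omega\bff\cdot\bw .
\end{equation}
The tensor $\bB$ satisfies
\begin{equation}\label{wB}
D_t\bB=\nabla\bv\,\bB+\bB(\nabla\bv)^T-\bH,\qquad\bB(0)=\bB_0 .
\end{equation}
For all nonnegative $\varphi\in C^1_c([0,T)\times\overline\Omega)$ and $\chi\in C^1_c([0,T))$,
\begin{align}
-\int_{Q_T}\eta(\partial_t\varphi+\bv\cdot\nabla\varphi)+\int_{Q_T}\kappa(\theta)\nabla\ln\theta\cdot\nabla\varphi&\ge\int_\Omega\eta_0\varphi(0)+\int_{Q_T}\sigma\varphi,\label{went}\\
-\int_{Q_T}E\chi'+\gamma_*\int_0^T\chi\int_{\partial\Omega}|\bv|^2&\le\chi(0)\int_\Omega E_0+\int_{Q_T}\chi\,\bff\cdot\bv.\label{wen}
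\end{align}
Finally, after a modification on a null set of times,
\begin{equation}\label{wic}
\|\bv(t)-\bv_0\|_2+\|\bF(t)-\bF_0\|_2+\|\theta(t)-\theta_0\|_1\to0\qquad\text{as }t\to0_+.
\end{equation}
\end{dfn}

\subsection{Reformulation in terms of a square root of \texorpdfstring{$\bB$}{B}}

Following Masmoudi \cite{Mas}, we write $\bB=\bU\bU^T$ and solve
\begin{equation}\label{Ueq}
D_t\bU=\bX(\bU,\nabla\bv)-\bM(\bU),\qquad
\bM(\bU):=\frac\tau2(\bU\bU^T\bU-\bU)+\frac\alpha2(\bU-\bU^{-T}),
\end{equation}
for $\bU$ with values in a set $\cU$, chosen as follows.
\begin{itemize}
\item[(a)] If $\alpha\equiv0$, then $\cU:=\{\det\bU>0\}$, $\bU_0:=\bF_0$ and $\bX(\bU,\bA):=\bA\bU$. In this case $\bX$ and $\bM$ are defined for all matrices. We set $\bF:=\bU$.
\item[(b)] Otherwise $\cU$ is the open cone of positive definite matrices in $\R^{d\times d}_{\rm sym}$, $\bU_0:=\bB_0^{1/2}$, and $\bX=\bX(\bU,\bA)$ is the unique, hence symmetric, solution of $\bX\bU+\bU\bX=\bA\bU^2+\bU^2\bA^T$. We set $\bF:=\bU\,\bU_0^{-1}\bF_0$; note that $\bU_0^{-1}\bF_0$ is a rotation.
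\end{itemize}
In both cases $\bX$ is linear in $\bA$, the sublevel sets of $\bU\mapsto\psi(\bU\bU^T)$ are compact in $\cU$, and
\begin{equation}\label{alg}
\bX\bU^T+\bU\bX^T=\bA\bB+\bB\bA^T,\qquad\bX:\bU=\bB:\bA,\qquad\bM\bU^T+\bU\bM^T=\bH .
\end{equation}
We also note that $\alpha|\bU-\bU^{-T}|^2\le\cH$ and $|\bB|\le|\bU|^2=\tr\bB\le2\psi+2d$.

\begin{lem}\label{lalg}
For $\bU,\bY$ in the convex hull of $\cU$ we have $|\bX(\bU,\bA)|\le C|\bU||\bA|$ and
\[
|\bX(\bY,\bA)-\bX(\bU,\bA)|\le C|\bY-\bU||\bA|,\qquad
(\bM(\bY)-\bM(\bU)):(\bY-\bU)\ge-K|\bY-\bU|^2 .
\]
\end{lem}

\begin{proof}
The map $\bU\mapsto\bU\bU^T\bU$ is the gradient of $\frac14|\bU\bU^T|^2$. This function is convex, as its second derivative in the direction $\bA$ is $\frac12|\bA\bU^T+\bU\bA^T|^2+|\bA^T\bU|^2$. In case (b), $-\bU^{-1}$ is the gradient of the convex function $-\ln\det\bU$. The claim on $\bM$ follows.

The claims on $\bX$ need a proof only in case (b). Take spectral decompositions $\bU=\sum s_i\bP_i$ and $\bY=\sum t_a\bQ_a$, and let $h(s,t):=t^2/(s+t)$. Then $\bX(\bU,\bA)=\bG(\bU)+\bG(\bU)^T$ with $\bG(\bU):=\sum h(s_i,s_j)\bP_i\bA\bP_j$, and
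\[
\bG(\bU)-\bG(\bY)=\sum_{i,j,a,b}\big(h(s_i,s_j)-h(t_a,t_b)\big)\bP_i\bQ_a\bA\bQ_b\bP_j .
\]
Now use $0\le h\le t$, $|\partial_sh|\le1$, $|\partial_th|\le1$ and $(s_i-t_a)\bP_i\bQ_a=\bP_i(\bU-\bY)\bQ_a$.
\end{proof}

\subsection{Novelty and bibliographical remarks}

At constant temperature, large-data weak solutions without stress diffusion go back to Lions and Masmoudi \cite{LM} for the corotational model. For the Giesekus model, Masmoudi \cite{Mas} proposed to transport the oscillation defect of $|\bF|^2$. This plan was carried out in \cite{BLLM} in the plane and in \cite{BLM} in space. The latter work reconstructs the pressure and identifies a biting limit by parabolic Lipschitz truncation. Heat conduction was included in \cite{BBM} with stress diffusion, in \cite{BW} for planar flows, and finally in \cite{BLW}, which is the closest work and relies on the biting-limit theorem of \cite{BLM}. The later paper \cite{WXY} concerns small data and a model without relaxation.

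From \cite{Mas,BLM,BLW} we keep the factorisation of $\bB$ and the differential inequality for the defect. From \cite{BLW} we also keep the weight $g(\infty)$ in the mechanical energy, and the joint use of the equations for $\eta$ and $\psi$ to obtain compactness of $\theta$. The simplifications are these.
\begin{enumerate}
\item The construction in \cite{BLW} has three Galerkin indices and seven small parameters, removed in ten steps. Ours has one parameter. We delay the coefficients and replace heat conduction by its Yosida approximation, so that $\bU$ and $\eta$ solve ordinary differential equations along a smooth flow.
\item Lemma~\ref{lstokes} replaces the biting lemma, the Lipschitz truncation, the pressure, the splitting of the velocity and the localised Korn inequality.
\item The bounds on $\nabla\bv$ and $\bB$ follow from the ordinary entropy balance and one Young inequality. The condition $g'(s)=O(s^{-1-\delta})$, which enters \cite{BLW} through Lemma~2.2 there, is not needed.
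\item The temperatures converge by \eqref{inv}, without the div--curl lemma or Minty's method.
\end{enumerate}
In addition, case (b) covers $\alpha\not\equiv0$, while the proof in \cite{BLW} is written for $\alpha\equiv0$.

Several devices are borrowed from other contexts. The delay is in the spirit of the retarded mollification of \cite{CKN}, and the regularised heat conduction resembles the two-temperature theory of \cite{CG}. Truncating a sequence before applying a multiplier is the idea of the decomposition lemma in \cite{FM}; we combine it with the Plancherel argument of Murat and Tartar. The symmetric root was introduced for computations in \cite{BTRD}; see also \cite{ALR}. The proof of Lemma~\ref{lalg} is the usual double operator integral computation. The mollification in Subsection~\ref{stemp} follows the proof of \cite[Lemma~5.1]{Lions}, the estimate \eqref{e4} is of Boccardo--Gallou\"et type \cite{BG}, and the functional in Subsection~\ref{sinit} is the ballistic free energy, cf.\ \cite{FN}.

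\subsection{Notation, plan of the paper, and auxiliary tools}

We use $(\nabla\bv)_{ij}=\partial_jv_i$. The symmetric part of $\bA$ is $\bA^s$, the $1$-Lipschitz map $\cT_m(y):=\min\{1,m/|y|\}\,y$ is the truncation at height $m$, and $y^\delta$ is the standard mollification of $y$ in $x$. Subsequences are not relabelled. Lowering $p$ if necessary, we assume $p\le\frac{2d}{d+1}$. The dual exponent $q:=p'$ then satisfies
\begin{equation}\label{q}
\frac12-\frac1d<\frac1q\le\frac12-\frac1{2d};
\end{equation}
in particular, $V$ is compactly embedded in $L^q$.

Section~\ref{S2} introduces the approximate system and proves that its solutions converge. Section~\ref{S3} solves it. We need three tools. The first is the fundamental theorem on Young measures.

\begin{prop}[see \cite{Ball}]\label{young}
Let $O\subset\R^N$ be open and let $y_k:Q_T\to O$ satisfy $\sup_k\int_{Q_T}h(y_k)<\infty$ for some $h\ge0$ with compact sublevel sets in $O$. Then there are a subsequence and probability measures $\mu_{t,x}$ on $O$ with the following properties. For a Carath\'eodory function $\Phi$ on $Q_T\times O$, put $\av\Phi(t,x):=\int\Phi(t,x,y)\,\mathrm d\mu_{t,x}(y)$, and write $\Phi_k\sim\Phi$ if $\Phi_k-\Phi(\cdot,y_k)\to0$ in measure. Let $1<r<\infty$.
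\begin{itemize}
\item[\rm(i)] If $\Phi_k\sim\Phi$, then $\int_{Q_T}\av{|\Phi|^r}\le\liminf_k\int_{Q_T}|\Phi_k|^r$.
\item[\rm(ii)] If $\Phi_k\sim\Phi$ and $\Phi_k$ is bounded in $L^r(Q_T)$, then $\Phi_k\rightharpoonup\av\Phi$ in $L^r(Q_T)$.
\item[\rm(iii)] If $\mu_{t,x}=\delta_{y(t,x)}$ a.e., then $y_k\to y$ in measure.
\end{itemize}
\end{prop}

The usual formulation has a closed range and $\Phi_k=\Phi(\cdot,y_k)$. To obtain this one, append $1/\operatorname{dist}(y_k,\partial O)$ to $y_k$, apply the usual statement to $\cT_m\Phi$ and $|\cT_m\Phi|^r$, and let $m\to\infty$.

The second tool extracts from the momentum equation all that we need to know about oscillations.

\begin{lem}\label{lstokes}
In the setting of Proposition~\ref{young}, let $\diver\bw_k=0$ and
\[
\bw_k\to0,\quad\nabla\bw_k\rightharpoonup0,\quad\bG_k\rightharpoonup0\quad\text{in }L^2(Q_T),\qquad\bE_k\to0\quad\text{in }L^s(Q_T)
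\]
for some $s\in(1,2)$. Assume that
\begin{equation}\label{stokes}
\int_{Q_T}\bw_k\cdot\partial_t\bphi=\int_{Q_T}(\bG_k+\bE_k):\nabla\bphi\qquad\text{for all solenoidal }\bphi\in C_c^\infty(Q_T)^d .
\end{equation}
If $\nabla\bw_k\sim\bA'$ and $\bG_k\sim\bG$, then $\av{\bG:\bA'}\le0$ a.e.\ in $Q_T$.
\end{lem}

\begin{proof}
Fix $\varphi\in C_c^\infty(Q_T)$ and put $\bQ_k:=\varphi(\bG_k-\nabla\bw_k)$. We first find an operator $\mathcal S$, bounded on $L^s(\R^{1+d})$ and of norm at most one on $L^2(\R^{1+d})$, such that
\begin{equation}\label{cayley}
\mathcal S\bQ_k-\varphi(\bG_k+\nabla\bw_k)\to0\qquad\text{in }L^s(Q_T).
\end{equation}
The symmetric operator $\mathcal C:=\nabla\diver-\Delta$ maps test fields to solenoidal ones. Hence \eqref{stokes} gives
\[
-\Delta(\partial_t-\Delta)\bw_k=\mathcal C\diver(\bG_k-\nabla\bw_k+\bE_k)\qquad\text{in }\mathcal D'(Q_T).
\]
Let $P:=(1-\Delta)(1+\partial_t-\Delta)$, with symbol $P(\omega,\xi)=(1+|\xi|^2)(1+|\xi|^2+i\omega)$. By the Leibniz rule,
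\[
P(\varphi\bw_k)=\mathcal C\diver\bQ_k+\sum_{2j+|\beta|\le3}\partial_t^j\partial_x^\beta(c\,\bw_k)+\sum_{|\beta|\le2}\partial_x^\beta\big(c\,(\bG_k-\nabla\bw_k)\big)+\sum_{|\beta|\le3}\partial_x^\beta(c\,\bE_k)
\]
in $\R^{1+d}$, where $c$ stands for various tensors in $C_c^\infty(Q_T)$ that do not depend on $k$. Apply $\nabla P^{-1}$ to the three sums.
\begin{itemize}
\item In the first, the multipliers are bounded, so the result tends to zero in $L^2$.
\item In the second, they are bounded by $C(1+|\xi|^2+|\omega|)^{-1/2}$. The Fourier transforms of $c(\bG_k-\nabla\bw_k)$ are bounded in $L^2\cap L^\infty$ and tend to zero pointwise. So the result again tends to zero in $L^2$.
\item In the third, they are multiples of $\xi^\beta/P(\omega,\xi)$ with $|\beta|\le4$. These functions remain bounded under any product of the operators $\omega\partial_\omega$ and $\xi_j\partial_{\xi_j}$. By the Marcinkiewicz theorem \cite[Chapter~IV, \S6]{Stein} they are multipliers on $L^s$, so the result tends to zero in $L^s$.
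\end{itemize}
Thus $\varphi\nabla\bw_k-\mathcal R\bQ_k\to0$ in $L^s(Q_T)$, where $\mathcal R:=\nabla P^{-1}\mathcal C\diver$ is bounded on $L^s$ for the same reason. This is \eqref{cayley} with $\mathcal S:=\mathrm{Id}+2\mathcal R$. The symbol of $\mathcal R$ is $-|\xi|^4/P(\omega,\xi)$ times the orthogonal projection $\bQ\mapsto(\bI-n\otimes n)\bQ(n\otimes n)$, where $n=\xi/|\xi|$. Since $\operatorname{Re}P\ge|\xi|^4$, we have $|1-2|\xi|^4/P|\le1$. So $\mathcal S$ has norm at most one on $L^2$.

Now we remove concentrations. By Proposition~\ref{young}(ii), $\lim_k\|\cT_m\bQ_k\|_2^2\le\int\varphi^2\av{|\bG-\bA'|^2}$ for every $m$. Choose $m_k\to\infty$ so slowly that $\limsup_k\|\cT_{m_k}\bQ_k\|_2^2$ obeys the same bound. As
\[
\|\bQ_k-\cT_{m_k}\bQ_k\|_s^s\le m_k^{s-2}\|\bQ_k\|_2^2\to0,
\]
\eqref{cayley} shows that $\mathcal S\cT_{m_k}\bQ_k\sim\varphi(\bG+\bA')$. By Proposition~\ref{young}(i),
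\[
\int_{Q_T}\varphi^2\av{|\bG+\bA'|^2}\le\liminf_k\|\mathcal S\cT_{m_k}\bQ_k\|_2^2\le\int_{Q_T}\varphi^2\av{|\bG-\bA'|^2}<\infty .
\]
Hence $\int\varphi^2\av{\bG:\bA'}\le0$, and $\varphi$ was arbitrary.
\end{proof}

The third tool is the chain rule of DiPerna and Lions \cite{DL}, which we need up to the boundary.

\begin{lem}\label{lren}
Let $\bv\in L^2(0,T;V)$ and $D_ty=r$, $y(0)=y_0$, with $y\in L^2(Q_T)^N$ and $r,y_0$ integrable. Then
\[
D_t\beta(y)=\nabla\beta(y)\cdot r,\qquad\beta(y)(0)=\beta(y_0)
\]
for every $\beta\in C^1(\R^N)$ with bounded gradient. If $y\in L^4$, $r\in L^{4/3}$ and $y_0\in L^2$, this also holds for quadratic forms $\beta$.
\end{lem}

\begin{proof}
Constants satisfy \eqref{Dt} with $r=0$, so we may assume $\beta(0)=0$. Extend $\bv$ to an element of $L^2(0,T;W^{1,2}(\R^d))$, and extend $y,r,y_0$ by zero. Then \eqref{Dt} holds in $(0,T)\times\R^d$, and $y\diver\bv=0=\beta(y)\diver\bv$ a.e. The commutator lemma \cite[Lemma~II.1]{DL} states that $\bv\cdot\nabla y^\delta-(\diver(y\bv)-y\diver\bv)^\delta\to0$ in $L^1$ for $y\in L^2$ and $\bv\in L^2(0,T;W^{1,2})$. Thus $\partial_ty^\delta+\bv\cdot\nabla y^\delta\to r$ in $L^1$, and $y^\delta(0)=y_0^\delta$. Multiply by $\varphi\nabla\beta(y^\delta)$, integrate by parts and let $\delta\to0$. For a quadratic form, apply the result to $\beta(y)/(1+|y|^2/m)$ and let $m\to\infty$ by dominated convergence.
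\end{proof}

\section{A priori estimates and weak sequential stability}\label{S2}

For $k\in\mathbb N$, a \emph{$k$-approximation} consists of the following objects:
\begin{itemize}
\item a solenoidal field $\bu_k\in C_c^\infty(Q_T)^d$, along whose flow we differentiate by a dot, $\dot y=\partial_ty+\bu_k\cdot\nabla y$;
\item a pair $(\bU_k,\eta_k)$ with values in a compact subset of $\cU\times\R$, Lipschitz along a.e.\ trajectory of $\bu_k$;
\item a velocity $\bv_k\in L^2(0,T;V)\cap W^{1,2}(0,T;V^*)$ and an auxiliary temperature $\Theta_k\in L^2(0,T;W^{1,2})$.
\end{itemize}
They determine $\bB_k:=\bU_k\bU_k^T$, $\psi_k:=\psi(\bB_k)$, the temperature $\theta_k>0$ through $\eta(\theta_k,\psi_k)=\eta_k$, and then $e_k$ and $E_k$. Put $y^\flat(t):=y(t-T/k)$, with the convention that $\bv_k=0$ and $\theta_k=1$ for $t<0$. Let $\nu_k,\tau_k,\kappa_k,\alpha_k$ be the values of $\nu,\tau,\kappa,\alpha$ at $\theta_k^\flat$, and form $\bM_k$ and $\cH_k$ from $\tau_k,\alpha_k,\bU_k$. The modulus $g_k:=g(\theta_k)$ is not delayed. Finally, set
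\[
\bD_k:=(\nabla\bv_k)^s,\qquad
\bS_k:=2\nu_k\bD_k+2g_k\cT_k(\bB_k),\qquad
\bL_k:=\min\{1,k/|\bB_k|\}\,\cT_{k^4}(\nabla\bv_k).
\]
We require that, for all $\bw\in V$, $\phi\in W^{1,2}(\Omega)$ and a.a.\ $t$,
\begin{gather}
\frac d{dt}\int_\Omega\bv_k\cdot\bw+\int_\Omega(\nabla\bv_k\,\bu_k)\cdot\bw+\int_\Omega\bS_k:\nabla\bw+\gamma_*\int_{\partial\Omega}\bv_k\cdot\bw=\int_\Omega\bff\cdot\bw,\label{A1}\\
\dot\bU_k=\bJ_k:=\bX(\bU_k,\bL_k)-\bM_k,\label{A2}\\
\theta_k\dot\eta_k=2\nu_k|\bL_k^s|^2+g_k\cH_k+k(\Theta_k-\theta_k),\label{A3}\\
\int_\Omega\kappa_k\nabla\Theta_k\cdot\nabla\phi+k\int_\Omega(\Theta_k-\theta_k)\phi=0,\label{A4}\\
\|\bu_k-\bv_k^\flat\|_{L^2(0,T;L^q)}\le k^{-1/2}.\label{A5}
\end{gather}
Initially $\bv_k=\bv_0$, while $(\bU_k,\theta_k)$ equals $(\bU_0,\theta_0)$ where $\psi_0+|\ln\theta_0|\le k$, and $(\bI,1)$ elsewhere. By dominated convergence, $\bU_k(0)\to\bU_0$ in $L^2$, and $\eta_k(0)\to\eta_0$, $E_k(0)\to E_0$ in $L^1$.

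\begin{thm}\label{stab}
Assume \eqref{ass} and \eqref{data}, and let a $k$-approximation be given for every $k$. Then a subsequence of $(\bv_k,\theta_k,\bU_k)$ converges a.e.\ to a triple $(\bv,\theta,\bU)$ that solves \eqref{Ueq} with $\bU(0)=\bU_0$. The corresponding $(\bv,\theta,\bF)$ is a dissipative weak solution, and
\begin{equation}\label{treg}
\theta\in L^r(Q_T)\ \text{ for }1\le r<\tfrac{d+2}d,\qquad\nabla\theta\in L^r(Q_T)\ \text{ for }1\le r<\tfrac{d+2}{d+1}.
\end{equation}
\end{thm}

The proof occupies the rest of this section, in which $C$ is independent of $k$.

\subsection{A priori estimates}

We start with the balance laws. Since $\bL_k$ is $\nabla\bv_k$ times a scalar in $[0,1]$, we have $\tr\bL_k=0$ and $|\bL_k^s|\le|\bD_k|$. From \eqref{alg}, \eqref{A2}, \eqref{A3} and \eqref{gibbs} we get
\begin{align}
(\ln\det\bB_k)\dot{\phantom{y}}&=-\tau_k(\tr\bB_k-d)-\alpha_k(d-\tr\bB_k^{-1})\ge-K(\tr\bB_k+d),\label{bdet}\\
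\dot\psi_k&=2\bB_k:\bL_k-\cH_k,\label{bpsi}\\
\dot e_k&=2\nu_k|\bL_k^s|^2+2g_k\bB_k:\bL_k+k(\Theta_k-\theta_k).\label{be}
\end{align}
By \eqref{A4} and the weak maximum principle, for a.a.\ $t$,
\begin{equation}\label{maxp}
\int_\Omega\Theta_k=\int_\Omega\theta_k,\qquad\operatorname*{ess\,inf}_\Omega\theta_k\le\Theta_k\le\operatorname*{ess\,sup}_\Omega\theta_k .
\end{equation}
For $\varphi\in C^1(\overline{Q_T})$, we may therefore take $\phi=\varphi/\Theta_k$ in \eqref{A4}. Together with \eqref{A3} multiplied by $\varphi/\theta_k$, this gives the exact entropy balance
\begin{equation}\label{bent}
\frac d{dt}\int_\Omega\eta_k\varphi-\int_\Omega\eta_k(\partial_t\varphi+\bu_k\cdot\nabla\varphi)+\int_\Omega\kappa_k\nabla\ln\Theta_k\cdot\nabla\varphi=\int_\Omega\sigma_k\varphi,
\end{equation}
where
\[
\sigma_k:=\kappa_k|\nabla\ln\Theta_k|^2+\frac{2\nu_k|\bL_k^s|^2+g_k\cH_k}{\theta_k}+k\,\frac{(\Theta_k-\theta_k)^2}{\Theta_k\theta_k}.
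\]
The last term is at least $k|\ln\Theta_k-\ln\theta_k|^2$, because $4\sinh^2(s/2)\ge s^2$.

Next take $\bw=\bv_k$ in \eqref{A1}. As $|g_k\cT_k(\bB_k)|\le Kk$, the inequalities of Korn and Gronwall give the crude bound $\int_{Q_T}|\nabla\bv_k|^2\le Ck^2$. The same identity can be written as
\begin{equation}\label{bkin}
\frac d{dt}\int_\Omega\frac{|\bv_k|^2}2+\int_\Omega\big(2\nu_k|\bD_k|^2+2g_k\bB_k:\bL_k\big)+\gamma_*\int_{\partial\Omega}|\bv_k|^2=\int_\Omega\bff\cdot\bv_k+r_k,
\end{equation}
with $r_k:=2\int_\Omega g_k\cT_k(\bB_k):(\cT_{k^4}(\nabla\bv_k)-\nabla\bv_k)$. Since $|\cT_m(y)-y|\le|y|^2/m$, the crude bound yields $\|r_k\|_{L^1(0,T)}\le C/k$. Adding the integral of \eqref{be} and using \eqref{maxp}, we obtain
\begin{equation}\label{ben}
\frac d{dt}\int_\Omega E_k+\gamma_*\int_{\partial\Omega}|\bv_k|^2\le\int_\Omega\bff\cdot\bv_k+r_k .
\end{equation}

\begin{prop}
The $k$-approximations satisfy
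\begin{gather}
\big\||\bv_k|^2+\theta_k+|\ln\theta_k|\big\|_{L^\infty(L^1)}+\|\sigma_k\|_{L^1(Q_T)}+\|\ln\Theta_k\|_{L^2(W^{1,2})}+\sqrt k\,\Big\|\ln\frac{\Theta_k}{\theta_k}\Big\|_{L^2(Q_T)}\le C,\label{e1}\\
\|\psi_k\|_{L^\infty(L^1)}+\|\bv_k\|_{L^2(V)}+\|\bU_k\|_{L^4(Q_T)}+\|\bJ_k\|_{L^{4/3}(Q_T)}+\|\dot\psi_k\|_{L^1(Q_T)}\le C,\label{e2}\\
\|(\ln\det\bB_k)_-\|_{L^\infty(L^p)}+\|\psi_k\|_{L^2(L^p)}+\|\eta_k\|_{L^2(L^p)}+\|\bu_k\|_{L^2(L^q)}\le C,\label{e3}\\
\|\Theta_k\|_{L^{r_1}(Q_T)}+\|\nabla\Theta_k\|_{L^{r_2}(Q_T)}\le C(r_1,r_2)\qquad\text{for }1\le r_1<\tfrac{d+2}d,\ \ 1\le r_2<\tfrac{d+2}{d+1}.\label{e4}
\end{gather}
\end{prop}

\begin{proof}
Since $e_k\ge c_v\theta_k$, \eqref{ben} bounds $|\bv_k|^2$, $e_k$ and $\theta_k$ in $L^\infty(L^1)$. Since $\eta_k\le c_v\ln\theta_k$, \eqref{bent} with $\varphi=1$ gives
\[
\int_0^t\!\!\int_\Omega\sigma_k+c_v\int_\Omega(\theta_k-\ln\theta_k)(t)\le c_v\int_\Omega\theta_k(t)-\int_\Omega\eta_k(0)\le C .
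\]
Now \eqref{e1} follows from $s-\ln s\ge|\ln s|$ and the Poincar\'e inequality.

For \eqref{e2}, choose $g_*>0$ and $M>0$ such that $2K^2(g(s)-g_*)^2\le g_*$ for $s\ge M$. One can take $g_*=g(\infty)$, or any small $g_*$ if $g\equiv0$. Adding $g_*$ times the integral of \eqref{bpsi} to \eqref{bkin}, we find
\[
\frac d{dt}\int_\Omega\Big(\frac{|\bv_k|^2}2+g_*\psi_k\Big)+\int_\Omega\big(2\nu_k|\bD_k|^2+g_*\cH_k\big)\le\int_\Omega2(g_*-g_k)(\bB_k-\bI):\bL_k^s+\int_\Omega\bff\cdot\bv_k+r_k .
\]
The first integrand on the right is at most
\[
\frac{g_*}{2K}|\bB_k-\bI|^2+\frac{2K}{g_*}(g_*-g_k)^2|\bL_k^s|^2\le\frac{g_*}2\cH_k+\nu_k|\bD_k|^2+C\sigma_k .
\]
Here we used the choice of $M$ where $\theta_k\ge M$, and $|\bL_k^s|^2\le KM\sigma_k$ elsewhere. So $\psi_k$ is bounded in $L^\infty(L^1)$, and $|\bD_k|^2+\cH_k$ in $L^1(Q_T)$. In particular, $\bB_k$ and $\alpha_k(\bU_k-\bU_k^{-T})$ are bounded in $L^2(Q_T)$. Korn's inequality, Lemma~\ref{lalg} and \eqref{bpsi} give the rest of \eqref{e2}.

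The first bound in \eqref{e3} follows by integrating \eqref{bdet} along the flow of $\bu_k$, which preserves measure; recall that $p<2$. The others follow from $0\le\psi_k\le\tr\bB_k+(\ln\det\bB_k)_-$, \eqref{e1}, \eqref{e2} and \eqref{A5}.

For \eqref{e4}, let $\lambda\in(0,1)$, $b(s):=(1+s)^{-\lambda}$ and $\tilde e(\theta,\psi):=\int_0^\theta b(s)\,\partial_\theta e(s,\psi)\,\mathrm ds$. Then $0\le\tilde e\le e$ and $\partial_\theta\tilde e=b\,\partial_\theta e$, while $\partial_\psi\tilde e$ and $b\,\partial_\psi e$ both lie in $[0,K]$. Hence \eqref{be} gives
\[
k(\Theta_k-\theta_k)b(\theta_k)\le\dot{\tilde e}_k+K|\dot\psi_k|+2K|\bB_k||\bL_k| .
\]
Using \eqref{A4} with $\phi=b(\Theta_k)$ and the fact that $b$ decreases, we infer
\[
\lambda\int_{Q_T}\frac{\kappa_k|\nabla\Theta_k|^2}{(1+\Theta_k)^{1+\lambda}}=k\int_{Q_T}(\Theta_k-\theta_k)b(\Theta_k)\le k\int_{Q_T}(\Theta_k-\theta_k)b(\theta_k)\le C .
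\]
By this and \eqref{maxp}, $(1+\Theta_k)^{(1-\lambda)/2}$ is bounded in $L^\infty(L^2)\cap L^2(W^{1,2})\subset L^{2(d+2)/d}(Q_T)$. Moreover,
\[
|\nabla\Theta_k|^{r_2}\le(1+\Theta_k)^{-1-\lambda}|\nabla\Theta_k|^2+(1+\Theta_k)^{(1+\lambda)r_2/(2-r_2)},
\]
and $\frac{r_2}{2-r_2}<\frac{d+2}d$. Taking $\lambda$ small, we obtain \eqref{e4}.
\end{proof}

\subsection{Weak sequential stability}

By \eqref{A1}, \eqref{q}, \eqref{e2} and \eqref{e3}, $\partial_t\bv_k$ is bounded in $L^1(0,T;W^*)$. The Aubin--Lions lemma \cite[Corollary~4]{Simon}, \eqref{A5} and the continuity of translations give, for a subsequence,
\begin{equation}\label{cv}
\bv_k\rightharpoonup\bv\ \text{ in }L^2(0,T;V),\qquad\bv_k\to\bv\ \text{ and }\ \bu_k\to\bv\ \text{ in }L^2(0,T;L^q).
\end{equation}
The product $\bv_k\otimes\bu_k$ converges in $L^1(Q_T)$. By \eqref{e1} and \eqref{e3} it is bounded in $L^{2q/(q+2)}(Q_T)$, and $q>2$. Thus, for some $s\in(1,2)$,
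\begin{equation}\label{cE}
\bE_k:=\bv\otimes\bv-\bv_k\otimes\bu_k\to0\qquad\text{in }L^s(Q_T).
\end{equation}

\subsubsection{Strong convergence of the temperatures}\label{stemp}

Let $\Omega'\Subset\Omega$, $Q':=(0,T)\times\Omega'$, and let $\delta=1/n<\operatorname{dist}(\Omega',\partial\Omega)$. By \eqref{e3}, $\eta_k\bu_k$ and $\psi_k\bu_k$ are bounded in $L^1(Q_T)$. So \eqref{bent}, \eqref{e1} and \eqref{e2} show that, for fixed $\delta$, the functions $\eta_k^\delta$ and $\psi_k^\delta$ are bounded in $W^{1,1}(Q')$. Along a diagonal subsequence they converge in $L^1(Q')$ for all these $\delta$. We claim that
\begin{equation}\label{comm}
\lim_{\delta\to0}\limsup_{k\to\infty}\|R_{k,\delta}\|_{L^1(Q')}=0,\qquad\text{where }R_{k,\delta}:=\eta_k^\delta-\eta(\theta_k,\psi_k^\delta).
\end{equation}
Indeed, $R_{k,\delta}(t,x)$ is an average over $|h|\le\delta$ of
\[
c_v\big[\ln\theta_k(t,x-h)-\ln\theta_k(t,x)\big]-\big[g'(\theta_k(t,x-h))-g'(\theta_k(t,x))\big]\psi_k(t,x-h).
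\]
By \eqref{e1}, the first bracket has norm at most $C(\delta+k^{-1/2})$ in $L^2(Q')$. The function $g'\circ\exp$ is continuous, monotone and bounded, hence uniformly continuous. Therefore the second bracket tends to zero in $L^q(Q')$ as $\delta+k^{-1/2}\to0$, uniformly in $h$. Since $\psi_k$ is bounded in $L^p(Q_T)$, \eqref{comm} follows.

Now \eqref{inv} gives
\[
c_v|\ln\theta_k-\ln\theta_l|\le|\eta_k^\delta-\eta_l^\delta|+g'(0)|\psi_k^\delta-\psi_l^\delta|+|R_{k,\delta}|+|R_{l,\delta}|,
\]
so $\ln\theta_k$ is a Cauchy sequence in $L^1(Q')$. It is also bounded in $L^2(Q_T)$. Exhausting $\Omega$, we find $\theta>0$ and a subsequence with $\ln\theta_k\to\ln\theta$ in $L^1(Q_T)$. The sequences $\ln\theta_k^\flat$ and $\ln\Theta_k$ have the same limit, by the continuity of translations and by \eqref{e1}. We may thus assume
\begin{equation}\label{cth}
\theta_k,\ \theta_k^\flat,\ \Theta_k\to\theta\ \text{ a.e.\ in }Q_T,\qquad\nabla\ln\Theta_k\rightharpoonup\nabla\ln\theta\ \text{ in }L^2(Q_T).
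\end{equation}
From \eqref{e4} we get \eqref{treg} and $\int_{Q_T}\theta_k=\int_{Q_T}\Theta_k\to\int_{Q_T}\theta$. By Scheff\'e's lemma, $\theta_k\to\theta$ in $L^1(Q_T)$.

\subsubsection{Compactness of \texorpdfstring{$\{\bU_k\}$ and $\{\nabla\bv_k\}$}{Uk and grad vk}}

By \eqref{e2}, Proposition~\ref{young} applies to $y_k=(\bU_k,\nabla\bv_k)$ on $O=\cU\times\R^{d\times d}$. We call the variables in $O$ $(\bY,\bA)$. Then $\av\bA=\nabla\bv$, and we set
\[
\bU:=\av\bY,\qquad\bY':=\bY-\bU,\qquad\bA':=\bA-\nabla\bv,\qquad z:=\av{|\bY'|^2}=\av{|\bY|^2}-|\bU|^2 .
\]
Note that $\bU$ lies in the convex hull of $\cU$. The truncations in $\bS_k$ and $\bL_k$ are active only on sets whose measure tends to zero. With the coefficients evaluated at $\theta(t,x)$, \eqref{cth} therefore gives
\[
\bS_k\sim\bS:=\nu(\bA+\bA^T)+2g\bY\bY^T,\qquad\bJ_k\sim\bJ:=\bX(\bY,\bA)-\bM(\bY).
\]
By \eqref{e2}, $\av{|\bY|^4+|\bA|^2+|\bJ|^{4/3}}\in L^1(Q_T)$. We show in three steps that $z=0$.

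\medskip
\textbf{Step 1: the momentum equation.}
Test \eqref{A1} by a solenoidal $\bphi\in C_c^\infty(Q_T)^d$ and subtract the limit of the resulting identity. We obtain \eqref{stokes} for $\bw_k:=\bv_k-\bv$, with $\bE_k$ from \eqref{cE} and
\[
\bG_k:=\bS_k-\av\bS+j(\nabla\bw_k)^T .
\]
Here $j$ may be any integer, because $\int(\nabla\bw_k)^T:\nabla\bphi=0$. Lemma~\ref{lstokes} yields, a.e.\ and for all $j$,
\[
\nu\av{|\bA'|^2}+(\nu+j)\av{\bA'^T:\bA'}+2g\av{\bY\bY^T:\bA'}\le0 .
\]
Letting $j\to\pm\infty$ shows that the middle average vanishes. Consequently
\begin{equation}\label{flux}
\av{\bY\bY^T:\bA'}\le-\frac1{2K^2}\av{|\bA'|^2}.
\end{equation}
This also holds where $g=0$, since both sides vanish there.

\medskip
\textbf{Step 2: a pointwise inequality.}
We use $\av{\bY'}=\av{\bA'}=0$, the linearity of $\bX$ in its second argument, and $\bX(\bY,\bA'):\bY=\bY\bY^T:\bA'$. They give
\[
\av{\bX(\bY,\bA):\bY'}=\av{(\bX(\bY,\nabla\bv)-\bX(\bU,\nabla\bv)):\bY'}+\av{\bY\bY^T:\bA'}-\av{\bX(\bY,\bA')-\bX(\bU,\bA')}:\bU .
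\]
By Lemma~\ref{lalg} and \eqref{flux}, the right-hand side is at most
\[
C|\nabla\bv|z-\frac1{2K^2}\av{|\bA'|^2}+C|\bU|z^{\frac12}\av{|\bA'|^2}^{\frac12}\le C(|\nabla\bv|+|\bU|^2)z .
\]
Also $\av{\bM(\bY):\bY'}=\av{(\bM(\bY)-\bM(\bU)):\bY'}\ge-Kz$. Hence
\begin{equation}\label{point}
2\av{\bJ:\bY'}\le\Lambda z,\qquad\Lambda:=C(1+|\nabla\bv|+|\bU|^2)\in L^2(Q_T).
\end{equation}

\medskip
\textbf{Step 3: transport of the defect.}
By \eqref{cv} we can pass to the limit in the weak form of \eqref{A2}:
\begin{equation}\label{Ulim}
D_t\bU=\av\bJ,\qquad\bU(0)=\bU_0 .
\end{equation}
Lemma~\ref{lren} then gives $D_t|\bU|^2=2\av\bJ:\bU$. Next, $\beta_m(\bY):=|\bY|^2/(1+|\bY|^2/m)$ is bounded together with its gradient. Multiplying \eqref{A2} by $\nabla\beta_m(\bU_k)$ and letting $k\to\infty$, we get $D_t\av{\beta_m}=\av{\bJ:\nabla\beta_m}$, with initial value $\beta_m(\bU_0)$. As $|\nabla\beta_m|\le2|\bY|$, dominated convergence yields $D_t\av{|\bY|^2}=2\av{\bJ:\bY}$, with initial value $|\bU_0|^2$. Subtracting,
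\[
D_tz=2\av{\bJ:\bY'}\in L^1(Q_T),\qquad z(0)=0,\qquad0\le z\in L^2(Q_T).
\]
Apply Lemma~\ref{lren} with a function equal to $\ln(1+z/\varepsilon)$ for $z\ge0$, and use test functions of $t$ alone. By \eqref{point},
\[
\int_\Omega\ln\Big(1+\frac{z(t)}\varepsilon\Big)\le\int_{Q_T}\frac{\Lambda z}{\varepsilon+z}\le\int_{Q_T}\Lambda\qquad\text{for a.a.\ }t .
\]
Letting $\varepsilon\to0$, we conclude that $z=0$.

\medskip
So $\bY=\bU$ almost surely. The left-hand side of \eqref{flux} then vanishes, and $\bA'=0$ almost surely as well. The measures $\mu_{t,x}$ are thus Dirac masses in $O$, and for a subsequence
\begin{equation}\label{cU}
\bU_k\to\bU\in\cU,\qquad\nabla\bv_k\to\nabla\bv,\qquad\bL_k\to\nabla\bv\qquad\text{a.e.\ in }Q_T.
\end{equation}

\subsubsection{The limit equations and inequalities}

Equation \eqref{Ulim} is now \eqref{Ueq}. Lemma~\ref{lren}, applied to the entries of $\bU\bU^T$, and \eqref{alg} turn it into \eqref{wB}. Further, $\bS_k\rightharpoonup2\nu(\theta)\bD+2g(\theta)\bB$ in $L^2(Q_T)$. For $\bw\in W$ we have $\bw\otimes\bu_k\to\bw\otimes\bv$ in $L^2(Q_T)$, by \eqref{q} and \eqref{cv}. Hence \eqref{A1} gives \eqref{wmom}, and $\bv$ is weakly continuous in $L^2$ with $\bv(0)=\bv_0$. By interpolation $\bv\in L^4(0,T;L^{2d/(d-1)})$, so $\partial_t\bv\in L^{4/3}(0,T;W^*)$. The other integrability properties in Definition~\ref{sol} are inherited from \eqref{e1}--\eqref{e3}.

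By \eqref{e3}, \eqref{cth} and \eqref{cU}, $\psi_k\to\psi$ in $L^1(Q_T)$ and $\eta_k\rightharpoonup\eta$ in $L^2(0,T;L^p)$. Therefore $E_k\to E$ in $L^1(Q_T)$. The boundary term is weakly lower semicontinuous, so \eqref{ben} gives \eqref{wen}. In \eqref{bent}, integrated in time, the left-hand side converges by \eqref{cv} and \eqref{cth}. On the right we drop the last term of $\sigma_k$, use Fatou's lemma for the second, and use $\sqrt{\kappa_k}\nabla\ln\Theta_k\rightharpoonup\sqrt{\kappa(\theta)}\nabla\ln\theta$ in $L^2(Q_T)$ for the first. This proves \eqref{went}.

\subsubsection{Attainment of the initial conditions}\label{sinit}

Here $t\to0_+$ outside a suitable null set. The equations for $\bU$ and $|\bU|^2$ give $\bU(t)\rightharpoonup\bU_0$ in $L^2$ and $\|\bU(t)\|_2\to\|\bU_0\|_2$. Hence $\|\bF(t)-\bF_0\|_2=\|\bU(t)-\bU_0\|_2\to0$. Since $0\le\psi\le|\bU|^2+(\ln\det\bB)_-$ and the last term lies in $L^\infty(L^p)$, Vitali's theorem gives $\psi(t)\to\psi_0$ in $L^1$.

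For $\phi>0$ and $s>0$ define
\[
\cE_\phi(s):=e(s,\psi_0)-e(\phi,\psi_0)-\phi\big(\eta(s,\psi_0)-\eta(\phi,\psi_0)\big)=\int_\phi^s\Big(1-\frac\phi r\Big)\big(c_v-rg''(r)\psi_0\big)\,\mathrm dr .
\]
Then $\cE_\phi(s)\ge c_v(s-\phi-\phi\ln(s/\phi))\ge c_v(\sqrt s-\sqrt\phi)^2$. Let $\phi\in C^1(\overline\Omega)$ be positive. Since $\bv(t)\rightharpoonup\bv_0$, and since $e$ and $\eta$ are uniformly Lipschitz in $\psi$,
\[
\int_\Omega\Big(\tfrac12|\bv(t)-\bv_0|^2+\cE_\phi(\theta(t))-\cE_\phi(\theta_0)\Big)=\int_\Omega(E(t)-E_0)-\int_\Omega\phi\,(\eta(t)-\eta_0)+o(1).
\]
By \eqref{wen} and \eqref{went}, the upper limit of the right-hand side is nonpositive. Comparing both $\sqrt{\theta(t)}$ and $\sqrt{\theta_0}$ with $\sqrt\phi$, we find
\[
\limsup_{t\to0_+}\int_\Omega\Big(|\bv(t)-\bv_0|^2+c_v\big|\sqrt{\theta(t)}-\sqrt{\theta_0}\big|^2\Big)\le4\int_\Omega\cE_\phi(\theta_0).
\]
The last integral can be made arbitrarily small. Indeed, $\phi_n:=\min\{n,\max\{1/n,\theta_0\}\}$ lies between $1$ and $\theta_0$. Hence $0\le\cE_{\phi_n}(\theta_0)\le\cE_1(\theta_0)\in L^1(\Omega)$, and $\int_\Omega\cE_{\phi_n}(\theta_0)\to0$. Each $\phi_n$ is an a.e.\ limit of smooth functions with values in $[1/n,n]$, along which the integral converges by domination. This proves \eqref{wic} and completes the proof of Theorem~\ref{stab}.\qed

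\section{Existence of weak solutions}\label{S3}

\begin{thm}\label{main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, let $T>0$, and assume \eqref{ass} and \eqref{data}. Then there exists a dissipative weak solution $(\bv,\theta,\bF)$ in the sense of Definition~\ref{sol}, and it satisfies \eqref{treg}. If $\alpha\equiv0$, then in addition
\begin{equation}\label{Feq}
D_t\bF=\nabla\bv\,\bF-\frac{\tau(\theta)}2(\bF\bF^T\bF-\bF),\qquad\bF(0)=\bF_0 .
\end{equation}
\end{thm}

For $d=3$ we have $|\bF||\bv|\in L^{4/3}(0,T;L^2)$. So \eqref{Feq} holds in $L^{4/3}(0,T;(W^{1,2})^*)$, which is the form used in \cite{BLW}.

\begin{proof}
By Theorem~\ref{stab} it suffices to construct a $k$-approximation for each $k$. We fix $k$, allow constants to depend on it, and write $y:=(\bU_k,\eta_k)$. By \eqref{inv}, $\theta_k$ is a positive, locally Lipschitz function of $y\in\cU\times\R$.

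\medskip
\noindent\underline{Step 1: the delayed quantities.}
We proceed successively on the intervals $I_j:=(jT/k,(j+1)T/k)$, $0\le j<k$. On $I_j$, the field $\bv_k^\flat$ and the measurable coefficients $\nu_k,\tau_k,\kappa_k,\alpha_k$ are already known. On a bounded Lipschitz domain, every solenoidal $L^q$ field with zero normal trace is an $L^q$ limit of solenoidal test fields \cite[Section~III.2]{Galdi}. We can therefore choose a solenoidal $\bu_k\in C_c^\infty(I_j\times\Omega)^d$ within distance $1/k$ of $\bv_k^\flat$ in $L^2(I_j;L^q)$. These choices ensure \eqref{A5}. The flow of $\bu_k$ consists of measure-preserving diffeomorphisms of $\Omega$.

\medskip
\noindent\underline{Step 2: local solvability.}
Suppose that the solution is known up to a time $t_0$, and that $y(t_0)$ has values in a compact set $\mathcal K\subset\cU\times\R$. Fix a compact neighbourhood $\mathcal K'\subset\cU\times\R$ of $\mathcal K$. For $I:=(t_0,t_0+\delta)\subset I_j$, let $\mathcal Y$ be the set of measurable maps $I\times\Omega\to\mathcal K'$. It is complete in the $L^2$ metric.

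For a given $y\in\mathcal Y$, the problems \eqref{A1} and \eqref{A4} are linear, and $y$ enters only through their source terms. The first has a unique solution $\bv_k$ with the prescribed value at $t_0$, by Korn's inequality and J.-L.~Lions' theorem on linear parabolic problems. The second has a unique solution $\Theta_k\in L^2(I;W^{1,2})$ by the Lax--Milgram lemma, and this solution obeys \eqref{maxp}. For two inputs $y^1,y^2$, testing by the differences of the solutions gives
\[
\|\nabla\bv_k^1-\nabla\bv_k^2\|_{L^2(I\times\Omega)}+\|\Theta_k^1-\Theta_k^2\|_{L^2(I\times\Omega)}\le C\|y^1-y^2\|_{L^2(I\times\Omega)} .
\]
Write \eqref{A2}--\eqref{A3} as $\dot y=N[y]$. The value of $N[y]$ at $(t,x)$ is a function of the values of $y$, $\cT_{k^4}(\nabla\bv_k)$ and $\Theta_k$, all of which range over compact sets. This function is bounded and Lipschitz, uniformly in $(t,x)$. Thus
\[
\|N[y]\|_\infty\le C,\qquad\|N[y^1]-N[y^2]\|_{L^2(I\times\Omega)}\le C\|y^1-y^2\|_{L^2(I\times\Omega)},
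\]
with $C$ depending on $\mathcal K'$ but not on $t_0$, $\delta$ or $\bv_k(t_0)$. Let $x(t,a)$ be the trajectory of $\bu_k$ with $x(t_0,a)=a$, and define
\[
\hat y(t,x(t,a)):=y(t_0,a)+\int_{t_0}^tN[y](s,x(s,a))\,\mathrm ds,
\]
where $y(t_0,\cdot)$ is the known value. Then $\hat y$ stays within $C\delta$ of $\mathcal K$, and $y\mapsto\hat y$ has Lipschitz constant at most $C\delta$ in $L^2$. For $\delta\le\delta_0(\mathcal K)$ this map is a contraction of $\mathcal Y$. Its fixed point extends the solution to $t_0+\delta$.

\medskip
\noindent\underline{Step 3: continuation.}
We have $|\bL_k|\le k^4$ and $|\bB_k||\bL_k|\le k^5$. As long as the solution exists, \eqref{bpsi}, \eqref{A3}, \eqref{be} and \eqref{maxp} therefore give
\[
\dot\psi_k\le2k^5,\qquad\dot\eta_k\ge-k,\qquad\dot e_k\le C+\frac k{c_v}\|e_k(t)\|_\infty .
\]
The initial values of $\psi_k$, $\eta_k$ and $e_k$ are bounded. By integration along trajectories and Gronwall's lemma, $\psi_k$, $-\eta_k$ and $e_k$ are bounded above by a constant independent of $t\le T$. So is $\eta_k$, because $\eta_k\le c_v\ln\theta_k\le e_k$. Hence $y$ never leaves a fixed compact subset of $\cU\times\R$, and finitely many applications of Step~2 cover each $I_j$.
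\end{proof}

\begin{thebibliography}{99}
\bibitem{ALR} A.~Agosti, R.~Lasarzik, E.~Rocca, Energy-variational solutions for viscoelastic fluid models, arXiv:2310.13601.
\bibitem{BTRD} N.~Balci, B.~Thomases, M.~Renardy, C.~R.~Doering, Symmetric factorization of the conformation tensor in viscoelastic fluid models, J. Non-Newtonian Fluid Mech. 166 (2011), 546--553.
\bibitem{Ball} J.~M.~Ball, A version of the fundamental theorem for Young measures, in: PDEs and Continuum Models of Phase Transitions, Lecture Notes in Phys. 344, Springer, 1989, 207--215.
\bibitem{BBM} M.~Bathory, M.~Bul\'{\i}\v{c}ek, J.~M\'alek, Coupling the Navier--Stokes--Fourier equations with the Johnson--Segalman stress-diffusive viscoelastic model: global-in-time and large-data analysis, arXiv:2308.04570.
\bibitem{BG} L.~Boccardo, T.~Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, J. Funct. Anal. 87 (1989), 149--169.
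\bibitem{BLLM} M.~Bul\'{\i}\v{c}ek, T.~Los, Y.~Lu, J.~M\'alek, On planar flows of viscoelastic fluids of Giesekus type, Nonlinearity 35 (2022), 6557--6604.
\bibitem{BLM} M.~Bul\'{\i}\v{c}ek, T.~Los, J.~M\'alek, On three-dimensional flows of viscoelastic fluids of Giesekus type, arXiv:2403.17348.
\bibitem{BLW} M.~Bul\'{\i}\v{c}ek, T.~Los, J.~Wo\'znicki, On three-dimensional flows of thermo-viscoelastic fluids of Giesekus type, arXiv:2604.27978.
\bibitem{BW} M.~Bul\'{\i}\v{c}ek, J.~Wo\'znicki, On various models describing behaviour of thermoviscoelastic rate-type fluids, arXiv:2502.03735.
\bibitem{CKN} L.~Caffarelli, R.~Kohn, L.~Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982), 771--831.
\bibitem{CG} P.~J.~Chen, M.~E.~Gurtin, On a theory of heat conduction involving two temperatures, Z. Angew. Math. Phys. 19 (1968), 614--627.
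\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{FN} E.~Feireisl, A.~Novotn\'y, Singular Limits in Thermodynamics of Viscous Fluids, 2nd ed., Birkh\"auser, 2017.
\bibitem{FM} I.~Fonseca, S.~M\"uller, $\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures, SIAM J. Math. Anal. 30 (1999), 1355--1390.
\bibitem{Galdi} G.~P.~Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.
\bibitem{Lions} P.-L.~Lions, Mathematical Topics in Fluid Mechanics, Vol.~2, Oxford University Press, 1998.
\bibitem{LM} P.-L.~Lions, N.~Masmoudi, Global solutions for some Oldroyd models of non-Newtonian flows, Chinese Ann. Math. Ser. B 21 (2000), 131--146.
\bibitem{Mas} N.~Masmoudi, Global existence of weak solutions to macroscopic models of polymeric flows, J. Math. Pures Appl. 96 (2011), 502--520.
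\bibitem{Simon} J.~Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.
\bibitem{Stein} E.~M.~Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.
\bibitem{WXY} Y.~Wang, Z.~Xin, Y.~Yuan, Global weak solutions of incompressible viscoelastic heat-conducting flows, arXiv:2611.38599.
\end{thebibliography}
\end{document}
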